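# Sharp propagation of space regularity for nonlinear Vlasov equations without velocity regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Vlasov equations whose force is only as regular as the velocity moments of the solution, such as the relativistic Vlasov–Maxwell and Vlasov–Manev systems. The datum is bounded, decays polynomially in $v$, and lies in a weighted space $L^2_vH^s_x$ with $s>(d+1)/2$. No velocity regularity is assumed. We prove that there is a unique local solution, and that its moments belong to $L^\infty_tH^s_x\cap L^2_tH^{s+1/2}_x$. For linear field equations this regularity persists, for every $s$, as long as the field stays in $L^1_tC^1_x$ and no caustic forms. The gain of half a derivative is optimal. So is the caustic time: for generic data of the one-dimensional Vlasov–Poisson system that form a caustic, the higher regularity is lost exactly at that time. These results strengthen a theorem of Han-Kwan and give a negative answer to his question on global propagation.

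## 1. Introduction

### 1.1. The equations

For $(x,v)\in\mathbb T^d\times\mathbb R^d$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider
$$
\partial_tf+a(v)\cdot\nabla_xf+A(v)E(t,x)\cdot\nabla_vf=0,\qquad f|_{t=0}=f_0, \tag{1.1}
$$
$$
E=\mathcal E[m_\Psi],\qquad\text{where } m_\psi:=\int_{\mathbb R^d}\psi f\,dv. \tag{1.2}
$$
Write $L^p_TZ=L^p(0,T;Z)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Throughout we assume the following, for some $\mu,r_0\ge0$.

**(H)** The map $a:\mathbb R^d\to\mathbb R^d$ is a smooth diffeomorphism onto its image, its derivatives of positive order are bounded, and
$$|(D^ja^{-1})(a(v))|\le C\langle v\rangle^{j\mu}\qquad(j=1,2).$$
The $d\times\ell$ matrix $A$ is bounded with all its derivatives and has divergence-free columns. The vector-valued function $\Psi(v)$ satisfies $|\partial^\alpha\Psi|\le C_\alpha\langle v\rangle^{r_0}$ for all $\alpha$.

The map $\mathcal E$ incorporates the initial data of the field, if there are any. We assume:

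**(F$_\sigma$)** For each $T>0$, $\mathcal E$ maps $L^2_TH^\sigma$ to $L^2_TH^\sigma$ and commutes with restriction to shorter intervals $(0,T')$. For some $\Gamma$, nondecreasing in both arguments,
$$
\|\mathcal E[m]\|_{L^2_TH^\sigma}\le\Gamma(T,R),\qquad
\|\mathcal E[m]-\mathcal E[m']\|_{L^2_TL^2}\le\Gamma(T,R)\|m-m'\|_{L^2_TL^2}
$$
whenever $m$ and $m'$ have norm at most $R$ in $L^2_TH^\sigma$.

This is the framework of Han-Kwan [HK]. His condition on $a^{-1}$, with parameter $\lambda$, implies ours with $\mu=1+\lambda$. The $L^2$ Lipschitz bound is the form in which his stability assumption is used in [HK, Proposition 3.1].

For the continuation criterion only, we also use:

**(T$_\sigma$)** $\|\mathcal E[m]\|_{L^2_TH^\sigma}\le C(T)(1+\|m\|_{L^2_TH^\sigma})$, with $C(T)$ nondecreasing.

With $\varrho=\int f\,dv$, all these assumptions hold with $r_0=0$ for:

- the Vlasov–Poisson system ($\mu=0$);
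- the Vlasov–Manev system, $E=\pm\nabla(-\Delta)^{-1/2}\varrho$ ($\mu=0$);
- the relativistic Vlasov–Maxwell system with initial fields in $H^\sigma$ ($\mu=3$), by the energy estimate for Maxwell's equations.

### 1.2. Previous results

Let $\mathcal H^n_r$ be the space of functions whose derivatives in $(x,v)$ of order at most $n$ lie in $\langle v\rangle^{-r}L^2$. The main theorem of [HK] (Theorem 2.1 there) concerns integers $n<n'$ and a weight $r$ with
$$
n\ge\tfrac32d+4,\qquad n>\lfloor n'/2\rfloor+1,\qquad r>\tfrac d2+2(1+\lambda)(1+d)+r_0. \tag{1.3}
$$
It assumes that $f_0\in\mathcal H^n_r$, that the initial field is in $H^{n'}$, and that certain higher derivatives of $f_0$ lie in $\mathcal H^0_r$. These comprise $\partial_x^{n'}f_0$ and, in general, mixed derivatives in $x$ and $v$. The conclusion is that $m_\psi\in L^2_TH^{n'}$ for some $T>0$.

When the force gains one derivative, [HK, Theorem 9.1] dispenses with the mixed derivatives, under the restriction $n>\lfloor n'/2\rfloor+d+1$. Remark 2.3 of [HK] asks whether the propagation is global when the solution is global.

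More recently, Baradat, Ertzbischoff and Han-Kwan [BEH] developed a local theory for data that are Sobolev in $x$ and only measures in $v$. Their key assumption is that the force is *one derivative more regular* than the moments. For such couplings, including Vlasov–Poisson, the separation of space regularity from velocity regularity is therefore known. Assumption (F$_\sigma$) provides no such gain.

There are also low-regularity theories for particular couplings: [JT, Tae, Ng] for Poisson and [CI] for Maxwell. Forces more singular than ours are treated in [CJ, Ch], with Sobolev regularity in both $x$ and $v$. To my knowledge, [HK, Theorem 2.1] remains the best propagation result for the class (F$_\sigma$).

### 1.3. New results

For $E\in L^1_TC^1$, let $\Phi_t(y,w)=(X,V)(t,y,w)$ be the flow
$$
\dot X=a(V),\qquad \dot V=A(V)E(t,X),\qquad (X,V)|_{t=0}=(y,w).
$$
It preserves Lebesgue measure, and the solution of (1.1) is $f(t)=f_0\circ\Phi_t^{-1}$. For $\sigma>d/2+1$, an *$H^\sigma$ solution* on $[0,T]$ is such a pair $(f,E)$ with $E,m_\Psi\in L^2_TH^\sigma$ that satisfies (1.2).

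Fix a nonempty measurable set $W\subset\mathbb R^d$ such that $f_0=0$ for $v\notin W$. The choice $W=\mathbb R^d$ is allowed. Put
$$
j_E(T)=\inf\{\det D_yX(t,y,w):\ 0\le t\le T,\ y\in\mathbb T^d,\ w\in W\}.
$$
We call the solution *caustic-free* on $[0,T]$ if $j_E(T)>0$. For test functions $\psi(t,x,v)$, set
$$
[\psi]_{N,r}=\sup_t\max_{|\alpha|\le N}\|\langle v\rangle^{-r}\partial^\alpha_{x,v}\psi(t)\|_{L^\infty}.
$$

**Theorem 1.** *Let*
$$s>\frac{d+1}2,\qquad\sigma=s+\frac12,\qquad k>\frac{d+\mu(d+2)}2,\qquad N=\max(3,\lceil\sigma\rceil).$$
*Assume (H), (F$_\sigma$) and*
$$
M_s:=\|\langle v\rangle^{r_0+k}f_0\|_{L^2_vH^s_x}<\infty,\qquad M_\infty:=\|\langle v\rangle^{r_0+2k}f_0\|_{L^\infty_{x,v}}<\infty. \tag{1.4}
$$
*Let $T_*$ be the supremum of the times $T$ for which there is a caustic-free $H^\sigma$ solution on $[0,T]$.*

*(a) $T_*>0$. For $T<T_*$, this solution is the only $H^\sigma$ solution on $[0,T]$.*

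*(b) For $T<T_*$ there is $C$ such that, for all $\psi$,*
$$
\sup_{t\le T}\|m_\psi(t)\|_{H^s}+\|m_\psi\|_{L^2_TH^{s+1/2}}\le C[\psi]_{N,r_0}(M_s+M_\infty). \tag{1.5}
$$
*One can choose some $T>0$ and $C$ that depend on $f_0$ only through a bound for $M_s+M_\infty$.*

*(c) Two caustic-free $H^\sigma$ solutions on $[0,T]$, with data satisfying (1.4) and the same $\mathcal E$ and $W$, obey*
$$
\|m_\Psi-\tilde m_\Psi\|_{L^2_TL^2}+\|E-\tilde E\|_{L^2_TL^2}\le C\|\langle v\rangle^{r_0+k}(f_0-\tilde f_0)\|_{L^2_vH^{-1/2}_x}.
$$
*Here $C$ depends on bounds for $T$, $M_s$, $M_\infty$, $\|E\|_{L^2_TH^\sigma}$ and $1/j_E(T)$ for the two solutions.*

*(d) If (T$_\sigma$) holds and $T_*<\infty$, then*
$$
\int_0^{T_*}\|E(t)\|_{C^1}\,dt=\infty\qquad\text{or}\qquad\lim_{T\uparrow T_*}j_E(T)=0.
$$
*In particular, $T_*$ is the same for all $s$ for which the hypotheses, including (T$_\sigma$), hold.*

**Comparison with [HK, Theorem 2.1].** Under (1.3), take $k=(r-r_0)/2$ and $s=n'-\frac12$. Since $\mu=1+\lambda\ge1$,
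$$2k>\tfrac d2+2\mu(d+1)\ge d+\mu(d+2).$$
Sobolev embedding gives $M_\infty<\infty$, and $f_0,\partial_x^{n'}f_0\in\mathcal H^0_r$ gives $M_s<\infty$. So (1.5) yields $m_\psi\in L^2_TH^{n'}$ for the test functions of [HK]. The solutions agree by (a) with $\sigma=n$. Theorem 1 improves on that result in five ways:

1. No velocity derivative is needed, instead of at least $\frac32d+4$.
2. There is no upper bound on the regularity that is propagated.
3. The moments gain half a derivative over the datum.
4. There is a bound at every fixed time.
5. Under (T$_\sigma$), the time of propagation is independent of $s$ and is characterized by (d).

Theorem 1 does not cover data that are measures in $v$, so it does not contain the results of [BEH].

**The half derivative is optimal.** Take $\mathcal E=0$, $a(v)=v$ and $f_0=\alpha(x)\beta(v)$, with $\alpha\in H^s$, $\beta\in C_c^\infty$ and $\int\beta=1$. Then $\hat\varrho(t,\xi)=\hat\alpha(\xi)\hat\beta(t\xi)$, and $\int_0^T|\hat\beta(t\xi)|^2dt\ge c\langle\xi\rangle^{-1}$. Hence $\varrho\in L^2_TH^{\gamma+1/2}$ forces $\alpha\in H^\gamma$.

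**The role of $M_\infty$** is visible at the linearized level. For the attractive one-dimensional Manev force, an equilibrium $\bar f(v)$ has a mode $e^{\gamma t+i\xi x}$, with $\gamma,\xi>0$, when $\xi\int\bar f(\gamma+i\xi v)^{-2}dv=1$. Let $0\le\beta\in C_c^\infty(-1,1)$ be even and normalized by $\int\beta(z)(1+iz)^{-2}dz=1$. Then $\bar f=\gamma\beta(\xi v/\gamma)$ satisfies this relation. Thus arbitrarily large growth rates occur for equilibria that are arbitrarily small in $L^p$, for any $p<\infty$.

Our second theorem shows that the caustic time is sharp. Consider, with either sign,
$$
\partial_tf+v\partial_xf+E\partial_vf=0,\qquad\partial_xE=\pm\Big(\varrho-\int_{\mathbb T}\varrho\Big),\qquad\int_{\mathbb T}E=0 \tag{1.6}
$$
on $\mathbb T\times\mathbb R$. For an integer $n\ge3$, let
$$
\mathcal X_n=\{f_0\ge0:\ \operatorname{supp}f_0\subset\mathbb T\times[-1,1],\ \ \partial_x^jf_0\in H^n(\mathbb T\times\mathbb R)\text{ for all }j\ge0\}.
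$$
With the seminorms $\|\partial_x^jf_0\|_{H^n}$, this is a complete metrizable space. Every $f_0\in\mathcal X_n$ generates a global classical solution. Its first caustic time is
$$
T_c(f_0)=\inf\{t\ge 0:\ \partial_yX(t,y,w)=0\text{ for some }y\in\mathbb T,\ |w|\le1\}\in(0,\infty].
$$

**Theorem 2.** *(a) For every $f_0\in\mathcal X_n$, the density satisfies $\varrho\in L^\infty_TH^s$ for all $T<T_c$ and all $s$. It also satisfies $\varrho\in L^2_TH^{n+1/2}$ for all $T<\infty$.*

*(b) The set $\mathcal O=\{T_c<\infty\}$ is open and nonempty in $\mathcal X_n$. For all $f_0$ in a residual, hence dense, subset of $\mathcal O$,*
$$
\varrho\notin L^2(T_c,T;H^\gamma)\qquad\text{for every }T>T_c\text{ and every }\gamma>n+\tfrac12 .
$$

The exponent $n+\frac12$ in (a) uses only $f_0\in H^n$. So for generic data, the benefit of smoothness in $x$ ends exactly at $T_c$.

If $0\le\beta\in C_c^\infty(\mathbb R^{d-1})$ has integral one, then $f(t,x_1,v_1)\beta(v_2,\dots,v_d)$ solves the Vlasov–Poisson system in dimension $d$. For large $n$ we obtain global solutions satisfying the hypotheses of [HK, Theorem 2.1] with $n'=n+1$, whose density is not in $L^2_TH^{n'}$ for $T>T_c$. **The question in [HK, Remark 2.3] therefore has a negative answer in every dimension.**

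### 1.4. Method

We write the solution as a superposition of pressureless fluids, labelled by their initial velocity $w$, with velocities $u(t,x,w)$ and densities $\rho(t,x,w)$. This multiphase description goes back to Zakharov, Grenier and Brenier; see [BEH] for its history. The field $u$ is also the Burgers change of variables of [HKR, HK].

For a single fluid, an $H^s$ bound on $\rho$ requires $H^{s+1}$ bounds on $u$ and $E$, so one derivative is lost. We recover it in two halves, by an averaging lemma and by its adjoint:
$$
E\in L^2_tH^{s+1/2}\ \Longrightarrow\ u\in L^\infty_tL^2_wH^{s+1}\ \Longrightarrow\ \rho\in L^\infty_tL^2_wH^s\ \Longrightarrow\ m_\psi\in L^2_tH^{s+1/2}.
$$
Weights are omitted here. The middle step uses the boundedness of $f_0$. No derivative in $w$ is taken.

The half-derivative gain for averages goes back to [GLPS]. We prove the version we need by adapting the multiplier of Jabin, Lin and Tadmor [JLT]; see also [AL]. Recovering a full derivative by smoothing estimates is familiar from dispersive equations [KPV].

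## 2. Preliminaries

### 2.1. Commutators and products

Let $\Lambda=(1-\Delta_x)^{1/2}$. A Fourier multiplier $P$ has order $m$ if its symbol satisfies $|\partial^\alpha p(\xi)|\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$ for all $\alpha$. We use the Calderón–Coifman–Meyer and Kato–Ponce estimates (see [CM], [KP] and [Tay, §3.6]):
$$
\|[P,g]h\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\|h\|_{L^2}\qquad(m\le1), \tag{2.1}
$$
$$
\|[P,g]h\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\|h\|_{H^{m-1}}+\|g\|_{H^m}\|h\|_{L^\infty}\qquad(m>0). \tag{2.2}
$$
They pass from Euclidean space to $\mathbb T^d$ and $\mathbb T^d\times\mathbb R^d$ by a partition of unity, since the kernels are smooth and rapidly decreasing off the diagonal. A constant may be subtracted from $g$ without changing the commutator.

On $\mathbb T^d$ we also use
$$
\|gh\|_{H^\gamma}\lesssim\|g\|_{L^\infty}\|h\|_{H^\gamma}+\|g\|_{H^\gamma}\|h\|_{L^\infty}\qquad(\gamma\ge0), \tag{2.3}
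$$
$$
\|gh\|_{H^{1/2}}\lesssim\|g\|_{L^\infty}\|h\|_{H^{1/2}}+\|g\|_{C^{0,\beta}}\|h\|_{L^2}\qquad(\tfrac12<\beta\le1). \tag{2.4}
$$
The first is the standard tame product estimate. The second follows directly from the Gagliardo seminorm. By (2.4), Lipschitz functions are multipliers of $H^{1/2}$. Since $s>(d+1)/2$, we may also replace $\|g\|_{C^{0,\beta}}$ by $\|g\|_{H^s}$ in (2.4).

### 2.2. The flow

Let $K\ge1$ and suppose
$$
T+\|E\|_{L^1_TC^1}\le K. \tag{2.5}
$$
In Sections 2–5, implicit constants depend only on $K$, on the exponents, and on the bounds in (H).

Gronwall's lemma gives $|V-w|+|D\Phi_t|\lesssim1$. Since $\partial_tD_yX=Da(V)D_yV$,
$$
|j_E(t)-j_E(t')|\lesssim|t-t'|,\qquad j_E(0)=1. \tag{2.6}
$$
We call $E$ *$K$-admissible* on $[0,T]$ if (2.5) holds and $j_E(T)\ge1/K$.

**Reduction to smooth fields.** Extend $E$ by zero in time and mollify it in $(t,x)$. The approximations converge in $L^1_TC^1$, and also in $L^2_TH^\sigma$ if $E$ lies in that space. Their flows converge uniformly, together with their first derivatives. This follows from Gronwall's lemma, the uniform continuity of $\nabla E(t,\cdot)$ and dominated convergence in $t$. In particular, approximations of a $K$-admissible field are eventually $2K$-admissible.

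For a test function $\varphi(x)$,
$$
\int m_\psi(t)\varphi\,dx=\iint\varphi(X)\,\psi(t,X,V)\,f_0(y,w)\,dy\,dw. \tag{2.7}
$$
Let $[\psi]_{1,r}<\infty$. By (2.7), the moments converge in distributions if the fields are approximated as above and the data converge in $\langle v\rangle^{-r}L^1$.

The norms of moments estimated in Lemma 3 and Propositions 5 and 6 are lower semicontinuous under this convergence. So it suffices to prove those statements for smooth $E$. We may also mollify $f_0$ in $x$, which increases neither $M_s$ nor $M_\infty$.

## 3. An averaging lemma for $C^1$ forces

**Lemma 3.** *Assume (2.5), and let $k$ be as in Theorem 1. If $g(t)=g_0\circ\Phi_t^{-1}$ and $r\ge0$, then*
$$
\Big\|\int\psi g\,dv\Big\|_{L^2_TH^{1/2}}\lesssim[\psi]_{3,r}\,\|\langle v\rangle^{r+k}g_0\|_{L^2_{x,v}}.
$$

*Proof.* We may assume that $E$ is smooth, $g_0\in C_c^\infty$ is real, and $[\psi]_{3,r}=1$.

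**Step 1: localization.** It is enough to prove the following. If $g_0$ is supported in $|v-\nu|\le\sqrt d$ with $\nu\in\mathbb Z^d$, and $\kappa:=\langle\nu\rangle^\mu$, then
$$
\Big\|\int\psi g\,dv\Big\|_{L^2_TH^{1/2}}\lesssim\langle\nu\rangle^r\kappa^{(d+2)/2}\|g_0\|_{L^2}. \tag{3.1}
$$
The lemma then follows from a partition of unity and the Cauchy–Schwarz inequality, because $\sum_\nu\langle\nu\rangle^{\mu(d+2)-2k}<\infty$.

For such $g_0$, the solution is supported in $|v-\nu|\le C_K$. Let $\zeta(v)$ be the translate by $\nu$ of a fixed cutoff, equal to one near this ball. In the variable $p=a(v)$, define
$$
h=\frac g{|\det Da|},\qquad G=\zeta\,Da\,AE,\qquad\phi=\zeta\psi,
$$
and extend these functions by zero to $p\in\mathbb R^d$. Then
$$
\partial_th+p\cdot\nabla_xh+\operatorname{div}_p(Gh)=0,\qquad\int\psi g\,dv=\int\phi h\,dp.
$$
Put $B=1-\kappa^{-2}\Delta_p$. By (H) and the conservation of $\|g\|_{L^2}$,
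$$
\|h(t)\|_{L^2}^2\lesssim\kappa^d\|g_0\|_{L^2}^2,\qquad
\|\nabla_{x,p}G(t)\|_{L^\infty}\lesssim\kappa\|E(t)\|_{C^1},\qquad
|B\phi|+|\nabla_xB\phi|\lesssim\langle\nu\rangle^r. \tag{3.2}
$$
The $p$-support of $\phi$ has measure $\lesssim1$, because $a$ is Lipschitz.

**Step 2: the multiplier.** Let $(\xi,\eta)$ be dual to $(x,p)$, and set
$$
\Theta=(1+|\xi|^2+|\eta|^2)^{1/2},\qquad\Omega=(\kappa^2+|\eta|^2)^{1/2},\qquad q=\frac{\xi\cdot\eta}{\Theta\,\Omega}.
$$
The operator $Q=q(D)$ is real and self-adjoint, with norm at most one. We have
$$
\xi\cdot\nabla_\eta q=\frac1\Theta\Big(\frac{|\xi|^2}\Omega-\frac{(\xi\cdot\eta)^2}{\Omega^3}\Big)-\frac{(\xi\cdot\eta)^2}{\Omega\Theta^3}\ \ge\ \frac{\kappa^2|\xi|^2}{\Theta\,\Omega^3}-1.
$$
If $|\xi|\ge\Omega$, then $\langle\xi\rangle\Theta\le2|\xi|^2$. If $|\xi|\le\Omega$, then $\kappa^2\langle\xi\rangle/\Omega^3\le\sqrt2$. In both cases,
$$
\frac{\kappa^2\langle\xi\rangle}{\Omega^3}\le2\,\xi\cdot\nabla_\eta q+4. \tag{3.3}
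$$

Let $Y=G\cdot\nabla_p$. We claim that, uniformly in $\kappa$,
$$
\|[Q,Y]\|_{L^2\to L^2}\lesssim\|\nabla_{x,p}G\|_{L^\infty}. \tag{3.4}
$$
For any multiplier $P$ of order zero,
$$
[P,Y]=\sum_i[P\partial_{p_i},G_i]-P\circ(\operatorname{div}_pG).
$$
So (2.1) gives the bound (3.4) with $P$ in place of $Q$.

Write $Q=\sum_jP_jP_j'$, where $P_j$ and $P_j'$ have symbols $\xi_j/\Theta$ and $\eta_j/\Omega$. The bound applies directly to $P_j$. For $P_j'$, fix $x$ and use the variable $\kappa p$. This reduces matters to $\kappa=1$ and does not change the Lipschitz constant in $p$ of the vector field $Y$. Now (3.4) follows from $[P_jP_j',Y]=P_j[P_j',Y]+[P_j,Y]P_j'$.

**Step 3: the energy identity.** The Fourier transform of $p\cdot\nabla_xh$ is $-\xi\cdot\nabla_\eta\hat h$. Integration by parts therefore gives
$$
\frac d{dt}\langle Qh,h\rangle=-\langle(\xi\cdot\nabla_\eta q)(D)h,h\rangle-\langle[Q,Y]h,h\rangle-\langle Qh,(\operatorname{div}_pG)h\rangle.
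$$
Integrating in time and using (3.2)–(3.4), we get
$$
\int_0^T\sum_\xi\int\frac{\kappa^2\langle\xi\rangle}{\Omega^3}|\hat h|^2\,d\eta\,dt\lesssim\kappa\sup_t\|h(t)\|_{L^2}^2\lesssim\kappa^{d+1}\|g_0\|_{L^2}^2.
$$
The square of the symbol of $B^{-1}$ is $\kappa^4/\Omega^4\le\kappa\cdot\kappa^2/\Omega^3$. Hence
$$
\|B^{-1}h\|^2_{L^2_TL^2_pH^{1/2}_x}\lesssim\kappa^{d+2}\|g_0\|_{L^2}^2.
$$
Finally, $\int\phi h\,dp=\int(B\phi)(B^{-1}h)\,dp$. Estimate (3.1) follows from (2.4), (3.2) and Cauchy–Schwarz in $p$. ∎

## 4. Averaging over the fluids, and its adjoint

Let $E$ be smooth and $K$-admissible. For $w\in W$, the map $y\mapsto X(t,y,w)$ is a local diffeomorphism of $\mathbb T^d$ homotopic to the identity. It is therefore a diffeomorphism. Define
$$
u(t,X(t,y,w),w)=V(t,y,w),\qquad b=a(u),\qquad\mathcal D=\partial_t+b\cdot\nabla.
$$
In Sections 4 and 5, $\nabla$ and $\operatorname{div}$ act in $x$, and $w\in W$ is a parameter. We have
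$$
\mathcal Du=A(u)E,\qquad u|_{t=0}=w,\qquad|u-w|+|\nabla u|+|\nabla b|\lesssim1. \tag{4.1}
$$
The higher $x$-derivatives of $u$ are also bounded uniformly in $w$, with bounds depending on $E$. This ensures that the quantities to which we apply Gronwall's lemma are finite.

We abbreviate $\psi(t,x,u(t,x,w))$ to $\psi(u)$ and put
$$
\|h\|_{\gamma,r}^2=\int_W\langle w\rangle^{2r}\|h(\cdot,w)\|_{H^\gamma}^2\,dw.
$$
We will often use that $\int\langle w\rangle^{-2k}dw<\infty$.

If $\partial_th+\operatorname{div}(bh)=0$, then
$$
h(t,X,w)\det D_yX=h(0,y,w). \tag{4.2}
$$
Hence the norms $\|h(t)\|_{0,r}$ at different times are comparable. Comparing with (2.7), we also obtain
$$
\int_W\psi(u)h\,dw=\int\psi g\,dv,\qquad\text{where } g(t)=(\mathbf 1_Wh(0))\circ\Phi_t^{-1}. \tag{4.3}
$$

**Lemma 4.** *Let $r\ge0$ and $[\psi]_{3,r}\le1$.*

*(a) If $\partial_th+\operatorname{div}(bh)=S$, then for $t\le T$,*
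$$
\Big\|\int_W\psi(u)h\,dw\Big\|_{L^2(0,t;H^{1/2})}\lesssim\|h(0)\|_{0,r+k}+\int_0^t\|S\|_{0,r+k}\,d\tau.
$$

*(b) Let $\mathcal Dz=\psi(u)F+S$ and $z(t_0)=0$, where $F=F(t,x)$ is independent of $w$. Let $I\subset[0,T]$ be the interval with endpoints $t_0$ and $t$, in either order. Then for $\theta\in[0,1]$,*
$$
\|z(t)\|_{\theta,-r-k}\lesssim\|F\|_{L^2(I;H^{\theta-1/2})}+\int_I\|S\|_{\theta,-r-k}\,d\tau.
$$

*Proof.* (a) For $S=0$, combine (4.3) with Lemma 3. The general case follows from Duhamel's formula, Minkowski's inequality and the comparability of the norms at different times.

(b) By (4.1), the propagator of $\mathcal D$ is bounded on $L^2$ and on $H^1$, hence on $H^\theta$, uniformly in $w$. This handles the contribution of $S$, so assume $S=0$.

Let $h$ solve $\partial_\tau h+\operatorname{div}(bh)=0$ with an arbitrary prescribed value at time $t$. Then
$$
\frac d{d\tau}\iint zh\,dx\,dw=\int F\Big(\int_W\psi(u)h\,dw\Big)dx.
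$$
By (a),
$$
\Big|\iint z(t)h(t)\,dx\,dw\Big|\lesssim\|F\|_{L^2(I;H^{-1/2})}\|h(t)\|_{0,r+k}.
$$
Duality gives the case $\theta=0$.

Next, differentiate the equation:
$$
\mathcal D\partial_iz=\psi(u)\partial_iF+\partial_i[\psi(u)]F-\partial_ib\cdot\nabla z.
$$
Since $|\nabla[\psi(u)]|\lesssim\langle w\rangle^r$, the last two terms have $\|\cdot\|_{0,-r-k}$ norm $\lesssim\|F\|_{L^2}+\|z\|_{1,-r-k}$. The case $\theta=0$ with a source, followed by Gronwall's lemma, gives the case $\theta=1$. The remaining cases follow by interpolating the linear map $F\mapsto z(t)$. ∎

We also need a composition estimate. For $\gamma>0$,
$$
\|\psi(u)\|_{H^\gamma}\lesssim[\psi]_{\lceil\gamma\rceil,r}\langle w\rangle^r(1+\|u-w\|_{H^\gamma}). \tag{4.4}
$$
For $\gamma\le1$, this follows from (4.1). For larger $\gamma$, it follows by induction on $\lceil\gamma\rceil$, applying (2.3) in $H^{\gamma-1}$ to
$$\nabla[\psi(u)]=(\nabla_x\psi)(u)+(\nabla_v\psi)(u)\nabla u.$$
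Since $\nabla b=Da(u)\nabla u$, we get in the same way
$$
\|b-a(w)\|_{H^\gamma}\lesssim1+\|u-w\|_{H^\gamma}. \tag{4.5}
$$

## 5. Estimates for a prescribed field

In this section $f$ solves the linear equation (1.1), and the coupling (1.2) is not imposed. The exponents are those of Theorem 1, and the data satisfy (1.4).

**Proposition 5.** *Let $E\in L^2_TH^\sigma$ be $K$-admissible, and put $e(t)=\|E\|_{L^2(0,t;H^\sigma)}$. If $[\psi]_{N,r_0}\le1$, then for $t\le T$,*
$$
\|m_\psi(t)\|_{H^s}\lesssim M_s+M_\infty(1+e(t)), \tag{5.1}
$$
$$
\|m_\psi\|^2_{L^2(0,t;H^\sigma)}\lesssim M_s^2+M_\infty^2\int_0^t(1+e(\tau)^2)\,d\tau. \tag{5.2}
$$

The implicit constants do not depend on $e(T)$. This is what will give Theorem 1(d).

*Proof.* By §2.2, we may assume that $E$ is smooth and that $f_0$ has been mollified in $x$. Define $\rho$ by
$$
\partial_t\rho+\operatorname{div}(b\rho)=0,\qquad\rho(0,x,w)=f_0(x,w).
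$$
By (4.2) and (4.3),
$$
m_\psi=\int_W\psi(u)\rho\,dw,\qquad\|\rho(t,\cdot,w)\|_{L^\infty}\lesssim M_\infty\langle w\rangle^{-r_0-2k}. \tag{5.3}
$$
Set
$$
U(t,w)=1+\|u-w\|_{H^{s+1}},\qquad\mathcal U(t)^2=\int_W\langle w\rangle^{-2k}U(t,w)^2\,dw.
$$

**Step 1: the velocities.** The function $z=\Lambda^{s+1}(u-w)$ vanishes at $t=0$ and solves
$$
\mathcal Dz=A(u)\Lambda^{s+1}E+S_1,\qquad S_1=[\Lambda^{s+1},A(u)]E-\sum_i[\Lambda^{s+1},b_i]\partial_iu.
$$
By (2.2), (4.1), (4.4) and (4.5),
$$
\|S_1\|_{L^2_x}\lesssim\|E\|_{H^s}+(1+\|E\|_{L^\infty})U.
$$
Apply Lemma 4(b) componentwise, with $\theta=r=0$ and $F=\Lambda^{s+1}E$. Since $\|F\|_{H^{-1/2}}=\|E\|_{H^\sigma}$, we obtain
$$
\mathcal U(t)\lesssim1+e(t)+\int_0^t(1+\|E\|_{L^\infty})\,\mathcal U\,d\tau.
$$
As $e$ is nondecreasing, Gronwall's lemma gives
$$
\mathcal U(t)\lesssim1+e(t). \tag{5.4}
$$

**Step 2: the densities.** The function $h=\Lambda^s\rho$ solves
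$$
\partial_th+\operatorname{div}(bh)=S_2,\qquad S_2=(\operatorname{div}b)h-\sum_i[\Lambda^s\partial_i,b_i]\rho.
$$
By (2.2) and (4.5), $\|S_2\|_{L^2_x}\lesssim\|\rho\|_{H^s}+U\|\rho\|_{L^\infty}$. With (5.3), this gives
$$
\|S_2\|_{0,r_0+k}\lesssim\|\rho\|_{s,r_0+k}+M_\infty\,\mathcal U.
$$
The $L^2$ energy estimate for $h$, Gronwall's lemma and (5.4) yield
$$
\|\rho(t)\|_{s,r_0+k}+\int_0^t\|S_2\|_{0,r_0+k}\,d\tau\lesssim M_s+M_\infty\int_0^t(1+e)\,d\tau. \tag{5.5}
$$

**Step 3: the moments.** Put
$$Z(t,w)=\langle w\rangle^{r_0}\big(\|\rho\|_{H^s}+U\|\rho\|_{L^\infty}\big).$$
By Cauchy–Schwarz and (5.3)–(5.5),
$$
\int_WZ\,dw\lesssim\|\rho\|_{s,r_0+k}+M_\infty\,\mathcal U\lesssim M_s+M_\infty(1+e(t)). \tag{5.6}
$$
By (2.3) and (4.4), $\|\psi(u)\rho\|_{H^s}\lesssim Z$. This proves (5.1).

For (5.2), use the identity
$$
\Lambda^\sigma m_\psi=\Lambda^{1/2}\int_W\psi(u)h\,dw+\int_W\Big([\Lambda^\sigma,\psi(u)]\rho-[\Lambda^{1/2},\psi(u)]h\Big)dw.
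$$
By Lemma 4(a) and (5.5), the first term is bounded in $L^2(0,t;L^2)$ by a constant times the right side of (5.5). By (2.1), (2.2) and (4.4), each commutator has $L^2_x$ norm $\lesssim Z$. So the second term is controlled by (5.6), and (5.2) follows. ∎

**Proposition 6.** *For $i=1,2$, let $f^i$ solve (1.1) with datum $f_0^i$ and a $K$-admissible field $E^i$. Suppose that $\|E^i\|_{L^2_TH^\sigma}$ and the norms (1.4) of $f^i_0$ are at most $K$. Write $\delta g=g^1-g^2$ for any quantity $g$, and put $\omega(t)=\|\delta E\|_{L^2(0,t;L^2)}$. Then for $t\le T$,*
$$
\|\delta m_\Psi\|^2_{L^2(0,t;L^2)}\lesssim\|\delta f_0\|^2_{-1/2,r_0+k}+\int_0^t\omega(\tau)^2\,d\tau. \tag{5.7}
$$

*Proof.* We regularize as before, using the same mollifier for both data. By (5.4) and (5.5),
$$\mathcal U^1(t)+\|\rho^1(t)\|_{s,r_0+k}\lesssim1. \tag{5.8}$$

**Step 1: the velocities.** We have $\delta u(0)=0$ and
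$$
(\partial_t+b^2\cdot\nabla)\delta u=A(u^2)\delta E+S,\qquad S=(A(u^1)-A(u^2))E^1-\delta b\cdot\nabla u^1.
$$
By the mean value formula and (4.1), both $\delta b$ and $A(u^1)-A(u^2)$ are products of $\delta u$ with coefficients bounded in $W^{1,\infty}_x$, uniformly in $w$. The $L^2$ energy estimate therefore gives
$$
\sup_{w\in W}\|\delta u(t)\|_{L^2_x}\lesssim\omega(t). \tag{5.9}
$$
By (2.4) and (5.9),
$$
\|S\|_{H^{1/2}}\lesssim(1+\|E^1\|_{C^1})\|\delta u\|_{H^{1/2}}+\|\nabla u^1\|_{H^s}\,\omega.
$$
With (5.8), this implies
$$\|S\|_{1/2,-k}\lesssim(1+\|E^1\|_{C^1})\|\delta u\|_{1/2,-k}+\omega.$$
Lemma 4(b) with $\theta=\frac12$ and $r=0$, followed by Gronwall's lemma, gives $\|\delta u(t)\|_{1/2,-k}\lesssim\omega(t)$. Using (2.4), (5.3), (5.8) and (5.9), we conclude that
$$
\|\rho^1\delta b\|_{1/2,r_0+k}\lesssim\|\delta u\|_{1/2,-k}+\|\rho^1\|_{s,r_0+k}\sup_w\|\delta u\|_{L^2_x}\lesssim\omega(t). \tag{5.10}
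$$

**Step 2: the moments.** We treat one component of $\Psi$ at a time, and write
$$
\delta m_\Psi=\int_W(\Psi(u^1)-\Psi(u^2))\rho^1\,dw+\int_W\Psi(u^2)\,\delta\rho\,dw.
$$
By (5.3) and (5.9), the first term has $L^2_x$ norm $\lesssim\omega(\tau)$ at time $\tau$.

For the second term, take a smooth $F$ with $\|F\|_{L^2(0,t;L^2)}\le1$ and solve
$$
(\partial_\tau+b^2\cdot\nabla)z=-\Psi(u^2)F,\qquad z(t)=0.
$$
Lemma 4(b) gives $\sup_{\tau\le t}\|z(\tau)\|_{1/2,-r_0-k}\lesssim1$. Since
$$\partial_\tau\delta\rho+\operatorname{div}(b^2\delta\rho)=-\operatorname{div}(\rho^1\delta b),$$
integration by parts gives
$$
\int_0^t\!\!\iint F\,\Psi(u^2)\,\delta\rho\,dx\,dw\,d\tau=\iint z(0)\,\delta f_0\,dx\,dw+\int_0^t\!\!\iint\nabla z\cdot\rho^1\delta b\,dx\,dw\,d\tau.
$$
We have $|\int\nabla z\cdot g\,dx|\le\|z\|_{H^{1/2}}\|g\|_{H^{1/2}}$. So by (5.10), the right side is $\lesssim\|\delta f_0\|_{-1/2,r_0+k}+\int_0^t\omega\,d\tau$. Taking the supremum over $F$ proves (5.7). ∎

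## 6. Proof of Theorem 1

**Stability.** For two caustic-free $H^\sigma$ solutions, (F$_\sigma$) and (5.7) give
$$
\omega(t)^2\le C\|\delta f_0\|^2_{-1/2,r_0+k}+C\int_0^t\omega^2\,d\tau.
$$
Gronwall's lemma and a second use of (5.7) prove (c).

**Uniqueness.** Consider two $H^\sigma$ solutions on $[0,T]$ with the same datum, of which only the first is assumed caustic-free. Let $t_0$ be the largest time such that their fields agree on $(0,t_0)$. If $t_0<T$, then by (2.6) the second solution is caustic-free slightly beyond $t_0$. By (c), the fields agree on this longer interval, a contradiction.

**Existence and extension.** We prove the following claim.

*Let $K\ge\max(1,M_s+M_\infty)$. There is $\tau_0=\tau_0(K)>0$ with this property. Every $H^\sigma$ solution on $[0,t_0]$ whose field is $K$-admissible and satisfies $e(t_0)\le K$ extends to a caustic-free $H^\sigma$ solution on $[0,t_0+\tau_0]$. The case $t_0=0$ is included.*

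Let $T=t_0+\tau_0$. For $R\ge K$ to be chosen, put
$$
\mathcal B=\{E'\in L^2_TH^\sigma:\ E'=E\text{ on }(0,t_0),\ \|E'\|_{L^2_TH^\sigma}\le R\}.
$$
This set is nonempty. By weak compactness, it is complete for the $L^2_TL^2$ distance.

Since $H^\sigma\subset C^1$, every $E'\in\mathcal B$ satisfies
$$T+\|E'\|_{L^1_TC^1}\le K+\tau_0+C\sqrt{\tau_0}\,R.$$
By (2.6), all elements of $\mathcal B$ are therefore $2K$-admissible if $\tau_0$ is small in terms of $K$ and $R$. We also require $\tau_0(1+R^2)\le1$.

Let $m_\Psi[E']$ be the moment of the solution of (1.1) with field $E'$. For this field, the integral in (5.2) over $(0,T)$ is at most $K(1+K^2)+1$. Hence
$$
\|m_\Psi[E']\|_{L^2_TH^\sigma}\le R_1,
$$
where $R_1$ depends on $K$ but not on $R$. Now fix $R=\max\{K,\Gamma(2K,R_1)\}$.

Because $\mathcal E$ commutes with restriction, the map $E'\mapsto\mathcal E[m_\Psi[E']]$ sends $\mathcal B$ into itself. Two elements of $\mathcal B$ agree on $(0,t_0)$. So by (5.7) and (F$_\sigma$), the map has Lipschitz constant at most $C(K)\sqrt{\tau_0}$ in $L^2_TL^2$. For small $\tau_0$ it is a contraction, and its fixed point proves the claim.

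The claim with $t_0=0$, together with uniqueness, proves (a). Part (b) follows from Proposition 5 and the bounds just obtained.

**Continuation.** Assume (T$_\sigma$) and $T_*<\infty$, and suppose that both alternatives in (d) fail. Then, for a single $K$, the field is $K$-admissible on $[0,T]$ for every $T<T_*$. By (T$_\sigma$) and (5.2),
$$
e(t)^2\le C+C\int_0^te(\tau)^2\,d\tau\qquad(t<T_*).
$$
So $e$ is bounded on $[0,T_*)$. The claim, applied with $t_0$ close to $T_*$, extends the solution beyond $T_*$. This is a contradiction.

Finally, suppose the hypotheses hold for two exponents $s<s'$. Clearly $T_*(s')\le T_*(s)$, and the two solutions agree by uniqueness. If the inequality were strict, both alternatives in (d) would fail at $T_*(s')$. Hence the two times are equal. ∎

## 7. Proof of Theorem 2

### 7.1. Classical facts and part (a)

Since $n\ge3$, we have $\mathcal X_n\subset C^1$. For (1.6), $\|E\|_{L^\infty}\le2\|f_0\|_{L^1}$. On any finite time interval, this bounds the velocity support. It therefore bounds $\varrho$ and $\partial_xE$, and then $D\Phi_t$ and $\|f\|_{C^1}$. This is the classical proof of global existence in one dimension. By the usual energy estimates, $H^n$ and $C^\infty$ regularity persist for all time.

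The difference of two solutions satisfies
$$
(\partial_t+v\partial_x+E^1\partial_v)\delta f=-\delta E\,\partial_vf^2,\qquad\|\delta E\|_{L^2}\le C\|\delta f\|_{L^2}.
$$
So classical solutions are unique and depend continuously on their data in $L^2$. In view of the $C^1$ bounds, convergence of data in $\mathcal X_n$ implies uniform convergence of $f$, $\varrho$ and $\partial_xE$ on finite time intervals. It therefore implies uniform convergence of $J:=\partial_yX$, which solves
$$
\partial_t^2J=(\partial_xE)(t,X)\,J,\qquad J(0)=1,\qquad\partial_tJ(0)=0. \tag{7.1}
$$
By (7.1), $\partial_tJ\neq0$ wherever $J=0$.

Apply Theorem 1 with $W=[-1,1]$ and any $s>1$. The solution it provides is the classical one, and part (d) gives $T_*=T_c$. This proves the first assertion of (a).

For the second assertion, note that $f\in L^\infty_TH^n$ and $E\in L^\infty_TH^{n+1}$. So $\partial_x^nf$ solves the linear Vlasov equation with the compactly supported source $-[\partial_x^n,E]\partial_vf\in L^\infty_TL^2$. Lemma 3 and Duhamel's formula give $\partial_x^n\varrho\in L^2_TH^{1/2}$.

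### 7.2. Caustics occur

We use a stationary solution of Bernstein–Greene–Kruskal type [BGK]. For $0\le G\in C_c^\infty(-\frac14,\frac14)$, let
$$\mathsf n(z)=\int G(v^2/2+z)\,dv.$$
We can arrange that $\pm\mathsf n'(0)>0$, with the sign of (1.6):

- If $G\neq0$ is supported in $(0,\frac14)$, then $\mathsf n(z)=\sqrt2\int G(\tau)(\tau-z)^{-1/2}d\tau$ for small $z$, so $\mathsf n'(0)>0$.
- If $G(0)>0$ and $G$ is nonincreasing on $[0,\infty)$, then $\mathsf n'(0)<0$.

The Hamiltonian equation $\varphi''=\mp(\mathsf n(\varphi)-\mathsf n(0))$ then has a centre at $0$. Choose a nonconstant periodic solution with $|\varphi|<\frac14$, with period $L$ and a minimum at $0$. Then $\varphi''(0)>0$, since otherwise $\varphi$ would be constant. The pair
$$
f_0=L^2\,G\big(v^2/2+\varphi(Lx)\big),\qquad E=-L\varphi'(Lx)
$$
is a stationary solution of (1.6), and $f_0\in\mathcal X_n$. The point $(0,0)$ is fixed by the flow, so (7.1) gives $J(t,0,0)=\cos\big(tL\sqrt{\varphi''(0)}\big)$. Thus $\mathcal O\neq\emptyset$.

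### 7.3. The Baire argument

For a bounded open interval $I\subset(0,\infty)$, let $\mathcal O_I$ be the set of data for which $J<0$ somewhere on $I\times\mathbb T\times[-1,1]$. This set is open.

The zeros of $J$ in $t$ are simple. So if $T_c(f_0)<T<\infty$, then $f_0\in\mathcal O_I$ for some $I\subset(T_c,T)$ with rational endpoints. In particular, $\mathcal O=\bigcup_I\mathcal O_I$ is open.

By Baire's theorem, it remains to show that for $\gamma>n+\frac12$ and $R>0$ the set
$$
\mathcal N=\{f_0\in\mathcal O_I:\ \|\varrho\|_{L^2(I;H^\gamma)}\le R\}
$$
is nowhere dense. Indeed, (b) then holds outside the countable union of these sets over rational $I$, $\gamma$ and $R$.

By lower semicontinuity of the norm, $\mathcal N$ is relatively closed in the open set $\mathcal O_I$. So it suffices to show that its interior is empty.

Smooth data that are strictly positive on $\mathbb T\times(-1,1)$ are dense in $\mathcal X_n$. To see this, contract the support slightly in $v$, mollify, and add a small multiple of $e^{-1/(1-v^2)}\mathbf 1_{|v|<1}$. Suppose, for a contradiction, that such a datum $f_0$ is interior to $\mathcal N$. Let $f$, $E$ and $\Phi_t$ be its smooth solution, field and flow.

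**Step 1: a nondegenerate fold.** There are $w_0\in(-1,1)$ and an open interval $I'\subset I$ such that $J(t,\cdot,w_0)$ takes a negative value for each $t\in I'$. Since $\int_{\mathbb T}J\,dy=1$, it also has a zero for each such $t$.

The set $\{(t,y)\in I'\times\mathbb T:J(t,y,w_0)=0\}$ is a smooth curve, because $\partial_tJ\ne0$ on it. The critical points of its projection to $t$ are the points where $\partial_yJ=0$. By Sard's theorem, there is a point $(t_0,y_0,w_0)$ with $t_0\in I$ at which
$$
\partial_yX=0,\qquad\partial_y^2X\neq0,\qquad\partial_yV=\partial_tJ\neq0.
$$

Let $(x_0,v_0)=\Phi_{t_0}(y_0,w_0)$, and let $\phi(t,x,v)$ be the second component of $\Phi_t^{-1}(x,v)$. Differentiating $\phi(t_0,X,V)=w_0$ in $y$ gives $\partial_v\phi=0$ at $(t_0,x_0,v_0)$. Then $\partial_x\phi\neq0$ there, because $\Phi_{t_0}^{-1}$ is a diffeomorphism. A second differentiation gives $\partial_x\phi\,\partial_y^2X+\partial_v^2\phi\,(\partial_yV)^2=0$. Therefore
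$$
\partial_v\phi=0,\qquad\partial_v^2\phi\neq0,\qquad\partial_x\phi\neq0\qquad\text{at }(t_0,x_0,v_0). \tag{7.2}
$$

**Step 2: an oscillating linear solution.** Take $\chi\in C_c^\infty(\mathbb T\times(-1,1))$ with $\chi(y_0,w_0)=1$. For large $\lambda$, put
$$
g_\lambda(t)=\big(\chi(y,w)\cos\lambda w\big)\circ\Phi_t^{-1},\qquad
p_\lambda(t,x)=\int g_\lambda\,dv=\int(\chi\circ\Phi_t^{-1})\cos(\lambda\phi)\,dv.
$$
Choose the support of $\chi$ small, and let $(t,x)$ range over a small rectangle in $I\times\mathbb T$ around $(t_0,x_0)$. By (7.2), the phase then has exactly one critical point $v_c(t,x)$ on the support of the integrand, and it is nondegenerate. The stationary phase formula gives, uniformly on the rectangle,
$$
p_\lambda=\lambda^{-1/2}\alpha(t,x)\cos\big(\lambda\phi(t,x,v_c)\pm\tfrac\pi4\big)+O(\lambda^{-3/2}).
$$
Here $\alpha\ge c>0$, and $\partial_x[\phi(t,x,v_c)]\neq0$ by (7.2). The mean of the squared cosine over the rectangle thus tends to $\frac12$. For large $\lambda$,
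$$
\|p_\lambda\|_{L^2(I\times\mathbb T)}\ge c\lambda^{-1/2}. \tag{7.3}
$$

On the other hand, for a test function $\varphi(x)$,
$$\int p_\lambda\varphi\,dx=\iint\varphi(X)\,\chi\cos(\lambda w)\,dy\,dw.$$
Integrate by parts $j$ times in $w$. Since $\Phi_t$ preserves measure and velocities remain bounded, $\|\varphi^{(i)}(X)\|_{L^2(\operatorname{supp}\chi)}\le C\|\varphi^{(i)}\|_{L^2}$. Therefore
$$
\sup_{t\le\sup I}\|p_\lambda(t)\|_{H^{-j}}\le C_j\lambda^{-j}\qquad(j\ge1). \tag{7.4}
$$

**Step 3: the nonlinear correction.** Choose $\theta\in(0,1)$ so small that
$$(1-\theta)\gamma>n+\theta+\tfrac12.$$
Set $\varepsilon=\lambda^{-n-\theta}$ and
$$
f_0^\lambda=f_0+\varepsilon\chi(x,v)\cos\lambda v.
$$
For large $\lambda$ this datum is nonnegative. It converges to $f_0$ in $\mathcal X_n$, because $x$-derivatives produce no powers of $\lambda$. Hence $f_0^\lambda\in\mathcal N$ for large $\lambda$.

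Write the corresponding solution as $f^\lambda=f+\varepsilon g_\lambda+r_\lambda$. The function $f+\varepsilon g_\lambda$ is transported by $\Phi_t$, so
$$
(\partial_t+v\partial_x+E^\lambda\partial_v)r_\lambda=-(E^\lambda-E)\,\partial_v(f+\varepsilon g_\lambda),\qquad r_\lambda(0)=0.
$$
For $t\le\sup I$, all velocity supports are bounded uniformly in $\lambda$. So is $\|\partial_v(f+\varepsilon g_\lambda)\|_{L^\infty}$, since $\varepsilon\lambda\le1$. The Poisson equation and (7.4) give
$$
\|E^\lambda-E\|_{L^2}\le C\big(\varepsilon\lambda^{-1}+\|r_\lambda\|_{L^2}\big).
$$
By the $L^2$ energy estimate and Gronwall's lemma, $\|r_\lambda(t)\|_{L^2}\le C\varepsilon\lambda^{-1}$. Thus
$$
\|\varrho^\lambda-\varrho-\varepsilon p_\lambda\|_{L^2(I\times\mathbb T)}\le C\varepsilon\lambda^{-1}. \tag{7.5}
$$

**Step 4: the contradiction.** Let $\Pi$ be the projection onto spatial frequencies $|\xi|\ge\lambda^{1-\theta}$. By (7.4) with $j\ge1/\theta$,
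$$\|(1-\Pi)p_\lambda\|_{L^2(I\times\mathbb T)}\le C\lambda^{-1}.$$
Together with (7.3) and (7.5), this gives $\|\Pi(\varrho^\lambda-\varrho)\|_{L^2(I\times\mathbb T)}\ge c\varepsilon\lambda^{-1/2}$ for large $\lambda$. Both data lie in $\mathcal N$, so
$$
2R\ge\|\varrho^\lambda-\varrho\|_{L^2(I;H^\gamma)}\ge c\,\lambda^{(1-\theta)\gamma-n-\theta-1/2}.
$$
The right side tends to infinity with $\lambda$. This contradiction shows that $\mathcal N$ is nowhere dense, and completes the proof. ∎

## References

- **[AL]** D. Arsénio, N. Lerner, *An energy method for averaging lemmas*, arXiv:2006.16058.
- **[BEH]** A. Baradat, L. Ertzbischoff, D. Han-Kwan, *Multiphasic formulation of Vlasov equations and applications*, arXiv:2609.12659.
- **[BGK]** I. B. Bernstein, J. M. Greene, M. D. Kruskal, *Exact nonlinear plasma oscillations*, Phys. Rev. 108 (1957), 546–550.
- **[Ch]** T. Chaub, *Local well-posedness for a class of singular Vlasov equations*, arXiv:2202.07287.
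- **[CI]** C. Cheverry, S. Ibrahim, *The relativistic Vlasov–Maxwell system: local smooth solvability for a weak topology*, Rev. Mat. Iberoam. 41 (2025), 551–602.
- **[CJ]** Y.-P. Choi, I.-J. Jeong, *Well-posedness and singularity formation for Vlasov–Riesz system*, arXiv:2201.12988.
- **[CM]** R. Coifman, Y. Meyer, *Commutateurs d'intégrales singulières et opérateurs multilinéaires*, Ann. Inst. Fourier 28 (1978), 177–202.
- **[GLPS]** F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.
- **[HK]** D. Han-Kwan, *On propagation of higher space regularity for nonlinear Vlasov equations*, Anal. PDE 12 (2019), 189–244; arXiv:1710.04762.
- **[HKR]** D. Han-Kwan, F. Rousset, *Quasineutral limit for Vlasov–Poisson with Penrose stable data*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 1445–1495.
- **[JLT]** P.-E. Jabin, H.-Y. Lin, E. Tadmor, *Commutator method for averaging lemmas*, arXiv:2003.05047.
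- **[JT]** I.-J. Jeong, S. Tae, *Low regularity Sobolev well-posedness for Vlasov–Poisson*, arXiv:2510.02112.
- **[KP]** T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
- **[KPV]** C. Kenig, G. Ponce, L. Vega, *Small solutions to nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993), 255–288.
- **[Ng]** Q.-H. Nguyen, *Local well-posedness for Vlasov–Poisson with $L^{d+}$ initial density and fractional velocity regularity*, arXiv:2607.24400.
- **[Tae]** S. Tae, *Well-posedness for Vlasov–Poisson on low regularity $H^{s,p}$ spaces in all dimensions*, arXiv:2606.15281.
- **[Tay]** M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Progress in Mathematics 100, Birkhäuser, 1991.
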